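\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\td}{\tilde\delta}
\newcommand{\tP}{\tilde\Psi}
\newcommand{\ot}{\tilde o}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\title{Universal metrics of neutral signature in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all four-dimensional universal metrics of neutral signature. On a dense open set they are locally symmetric, or Walker with a parallel opposite half of the Weyl tensor, or Kundt of a specified kind. Equivalently, they are the Einstein metrics with constant scalar invariants on which two explicit rank-2 tensors vanish. In particular, we characterize the universal Walker metrics, which need not be half conformally flat.
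\end{abstract}

\section{Introduction}

Corrections to the Einstein--Hilbert action, such as those of string theory or effective field theory, lead to Lagrangians
\begin{equation}
 L=L(g_{ab},R_{abcd},\nabla_{e}R_{abcd},\dots,\nabla_{e_1}\cdots\nabla_{e_k}R_{abcd})
 \label{eq:L}
\end{equation}
which are polynomial scalar invariants of the curvature. An Einstein metric does not usually solve the resulting field equations. Some metrics, however, solve all of them at once, after an adjustment of the cosmological term. The following notion is due to Coley, Gibbons, Hervik and Pope \cite{CGHP}.

\begin{definition}[Universal and critical metrics]
A metric is \emph{universal} if each conserved symmetric rank-2 tensor formed polynomially from the metric, the Riemann tensor and its covariant derivatives is proportional to the metric. It is \emph{critical} if this holds for the Euler--Lagrange tensor $E_{ab}(L)$ of every Lagrangian \eqref{eq:L}.
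\end{definition}

Since $E_{ab}(L)$ is identically conserved, universal metrics are critical. The choice $L=R$ shows that critical metrics are Einstein.

In Riemannian signature, critical metrics were studied by Bleecker \cite{Bleecker} and are locally homogeneous. In Lorentzian signature there are inhomogeneous examples, beginning with vacuum pp-waves \cite{HS}, and a systematic theory was developed in \cite{CGHP,HPP14,HMPP}. In every signature, a universal metric is CSI, i.e.\ all its polynomial scalar invariants are constant \cite{HPP14}. For four-dimensional spacetimes, Hervik, Pravda and Pravdov\'a \cite{HPP17} gave necessary and sufficient conditions in all Petrov types other than II. More recent papers treat the weaker property of almost universality \cite{KMPP,GST}.

In signature $(2,2)$ the two halves of the Weyl tensor are independent. Besides Kundt metrics one then meets Walker metrics, which carry a parallel field of null 2-planes \cite{Walker,VSI}. Hervik and M\'alek \cite{HM} proved that an Einstein Walker metric is universal if the half of the Weyl tensor with duality opposite to that of the planes vanishes. When that half is non-zero, their results are restricted to tensors without derivatives of the curvature. Other neutral examples are obtained by Wick rotation \cite{HH}. To our knowledge, no characterization has been given in this signature, even for Walker metrics.

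Here we solve the problem for all smooth four-dimensional neutral metrics. The result is Theorem~\ref{thm:main}. It describes the universal metrics by three local classes, one of which contains the metrics of \cite{HM} as a proper subclass, and also by a tensorial criterion. It shows in addition that every critical metric is universal, and remains so when non-conserved and parity-odd tensors are admitted.

Necessary conditions are derived in section~\ref{sec:nec}. Section~\ref{sec:univ} proves that they are sufficient and gives explicit Walker examples. The lemmas on derivatives of the Weyl tensor are proved in appendix~\ref{app:der}. Apart from standard spinor calculus and invariant theory, the only outside result used in the classification is a theorem of Derdzinski \cite{Der}, quoted in section~\ref{sec:cubic}.

\subsection{Spinors and boost weights in neutral signature}

Manifolds are connected and metrics are smooth. Locally $TM=S\otimes\tilde S$ with real rank-2 bundles $S,\tilde S$, and $g_{ab}=\epsilon_{AB}\epsilon_{A'B'}$. We follow the conventions of \cite{PR}, with complex conjugates replaced by independent real quantities marked by a tilde (compare \cite{Law}). The curvature of an Einstein metric, $R_{ab}=6\Lambda g_{ab}$, consists of the constant $\Lambda$ and the Weyl spinors $\Psi_{ABCD}$, $\tP_{A'B'C'D'}$. Each Weyl spinor has one of the types I, II, D, III, N, O, according to the multiplicities of its complex principal spinors. The Bianchi identity says that $\nabla_{AA'}\Psi_{BCDE}$ is symmetric in its five unprimed indices.

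The tilde operation interchanges $S$ and $\tilde S$ and reverses the orientation. Every statement below has a tilde version. A tensor given by a polynomial spinor expression which is unchanged by the tilde is $O(2,2)$-equivariant. By Weyl's theorem on orthogonal invariants, it can then be written without the volume form.

Normalized dyads $(o,\iota)$ and $(\ot,\tilde\iota)$ define the null frame $\ell=o\ot$, $m=o\tilde\iota$, $\tilde m=\iota\ot$, $n=\iota\tilde\iota$. A quantity has \emph{weight} $(p,q)$ if it is multiplied by $e^{pt+q\tilde t}$ under the boosts $o\mapsto e^to$, $\ot\mapsto e^{\tilde t}\ot$. In the notation of \cite{HM}, $p=b_1+b_2$ and $q=b_1-b_2$. We put
\[
 w=p+q.
\]
We say that a spinor \emph{has $p\le c$} if all its components with $p>c$ vanish, and similarly for other combinations of the weights. Derivative indices count towards the weight. The component $\Psi_j$, obtained by contracting $\Psi$ with $j$ copies of $\iota$ and $4-j$ copies of $o$, has weight $(4-2j,0)$.

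Write
\begin{equation}
 \nabla_a o=\Gamma_a o-\eta_a\iota,\qquad \nabla_a\iota=\chi_a o-\Gamma_a\iota .
 \label{eq:dyad}
\end{equation}
The frame components of $\eta,\chi,\tilde\eta,\tilde\chi$ are the spin coefficients in table~\ref{tab:w}. On quantities of weight $(p,q)$ we use the derivative $\Theta_a=\nabla_a-p\Gamma_a-q\tilde\Gamma_a$ of \cite{GHP}. Its components along $\ell,n,m,\tilde m$ are denoted by $\D,\D',\delta,\td$. For example,
\begin{equation}
 (\nabla_a\Psi)_j=\Theta_a\Psi_j+(4-j)\eta_a\Psi_{j+1}-j\chi_a\Psi_{j-1}.
 \label{eq:dPsi}
\end{equation}
The Ricci and Bianchi identities that we need are listed in appendix~\ref{app:NP}.

\begin{table}[ht]
\centering
\caption{Frame vectors and spin coefficients, with their weights $(p,q)$.}
\label{tab:w}
\medskip
\begin{tabular}{l|llll}
$e$ & $\eta(e)$ & $\chi(e)$ & $\tilde\eta(e)$ & $\tilde\chi(e)$\\ \hline
$\ell\ (1,1)$ & $\kappa\ (3,1)$ & $\pi\ (-1,1)$ & $\tilde\kappa\ (1,3)$ & $\tilde\pi\ (1,-1)$\\
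$m\ (1,-1)$ & $\sigma\ (3,-1)$ & $\mu\ (-1,-1)$ & $\tilde\rho\ (1,1)$ & $\tilde\lambda\ (1,-3)$\\
$\tilde m\ (-1,1)$ & $\rho\ (1,1)$ & $\lambda\ (-3,1)$ & $\tilde\sigma\ (-1,3)$ & $\tilde\mu\ (-1,-1)$\\
$n\ (-1,-1)$ & $\tau\ (1,-1)$ & $\nu\ (-3,-1)$ & $\tilde\tau\ (-1,1)$ & $\tilde\nu\ (-1,-3)$
\end{tabular}
\end{table}

The spinor $o$ is \emph{recurrent} if $\eta=0$. A metric is Walker exactly when it has a real recurrent spinor of either chirality. For recurrent $o$, equations \eqref{R2}, \eqref{R3} and \eqref{R6} give
\begin{equation}
 \Psi_0=\Psi_1=0,\qquad \Psi_2=-2\Lambda .
 \label{eq:rec}
\end{equation}
The vector $\ell$ is \emph{Kundt} if $\kappa,\sigma,\rho,\tilde\kappa,\tilde\sigma,\tilde\rho$ vanish, that is, if it is geodesic without expansion, shear or twist. Then $\Psi_0,\Psi_1,\tP_0,\tP_1$ vanish by \eqref{R2} and \eqref{R3}.

If $\Psi\ne0$ has constant type and $o$ is a repeated principal spinor, then \eqref{B1} and \eqref{B2} give $\kappa=\sigma=0$. Hence
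\begin{equation}
 \eta_{AA'}=o_A\theta_{A'},\qquad \theta_{A'}\ot^{A'}=\rho,\qquad\theta_{A'}\tilde\iota^{A'}=\tau .
 \label{eq:theta}
\end{equation}
The spinor $\theta$ is the expansion of the null strings defined by $o$ \cite{PlRo}.

Trace-free symmetric rank-2 tensors are sections of $\Sym^2S\otimes\Sym^2\tilde S$, so their components have $p,q\in\{-2,0,2\}$. A classical fact about binary quartics disposes of those that contain no derivatives.

\begin{lemma}\label{lem:alg}
Every trace-free symmetric rank-2 tensor formed polynomially from $\Lambda$, $\Psi$ and $\tP$ vanishes.
\end{lemma}
\begin{proof}
A generic complex $\Psi$ is diagonal in an orthonormal basis of $\Sym^2S\otimes\mathbb C$. It is fixed by the diagonal subgroup $\mathbb Z_2\times\mathbb Z_2$ of $SO(3,\mathbb C)$, which fixes no non-zero element of $\Sym^2S\otimes\mathbb C$. So the tensor vanishes for generic $\Psi$, and hence for all $\Psi$.
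\end{proof}

\section{Critical metrics}\label{sec:nec}

\subsection{Constancy of the invariants}

We need the CSI theorem of \cite{HPP14} for critical metrics. As there, we vary the powers of an invariant $I$. If $\mathcal P$ is the linearization of $I$ and $\mathcal P^*$ its formal adjoint, then
\[
 E(I^k)=\tfrac12I^kg+k\,\mathcal P^*(I^{k-1}),\qquad k=1,2,\dots
\]
For a critical metric this tensor is conserved and proportional to $g$, so its trace is a constant $c_k$. At a point $x$ with $I(x)\ne0$, the Leibniz rule gives $c_k=I(x)^kf_x(k)$, where $f_x$ is a polynomial with $f_x(0)=2$. Non-zero exponential polynomials in $k$ with different bases are linearly independent. Thus $I$ takes at most one non-zero value, and by continuity it is constant.

If $I$ involves a local volume form, we apply this to $I+\tilde I$ and $I\tilde I$. Then $I$ is a continuous root of a fixed quadratic polynomial. We have proved:

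\begin{proposition}\label{prop:CSI}
A critical metric is Einstein and CSI. On a CSI metric, the invariants involving a local volume form are also locally constant.
\end{proposition}

\subsection{The cubic Lagrangian}\label{sec:cubic}

Define
\begin{equation}
 F_{ab}=F^+_{ab}+F^-_{ab},\qquad F^+_{ab}=\nabla_a\Psi^{CDEF}\,\nabla_b\Psi_{CDEF},
 \label{eq:F}
\end{equation}
where $F^-$ is the tilde version of $F^+$. Up to a factor, $F_{ab}$ is the tensor $\nabla_aC^{cdef}\nabla_bC_{cdef}$ used in the Lorentzian case in \cite{HPP17}. We also put $H_{ABCD}=\Psi_{(AB}{}^{EF}\Psi_{CD)EF}$.

Let $g$ be Einstein and CSI, and take $L=\Psi^{ABCD}H_{ABCD}+\tP^{A'B'C'D'}\tilde H_{A'B'C'D'}$. Under a variation $h$ of the metric, $\Psi$ changes by a non-zero multiple of $\nabla_{(A}^{A'}\nabla_B^{B'}h_{CD)A'B'}$, plus terms algebraic in $h$ and the curvature. By Lemma~\ref{lem:alg}, the trace-free part of $E(L)$ is therefore a non-zero multiple of $\nabla^C_{(A'}\nabla^D_{B')}H_{ABCD}$ plus its tilde version.

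Since $\Psi^{ABCD}\Psi_{ABCD}$ is constant, $H_{ABCD}-\Psi_{AB}{}^{EF}\Psi_{CDEF}$ is parallel. Let $\doteq$ denote equality of trace-free symmetric parts. Then
\[
 \nabla^C_{A'}\nabla^D_{B'}H_{ABCD}
 =\Psi^{CDEF}\nabla_{CA'}\nabla_{DB'}\Psi_{ABEF}
 \doteq\Psi^{CDEF}\nabla_a\nabla_b\Psi_{CDEF}=-F^+_{ab}.
\]
The first step uses the Bianchi identity. The second also commutes derivatives, the commutator terms being removed by Lemma~\ref{lem:alg}. The last is the second derivative of $\Psi^{ABCD}\Psi_{ABCD}=\mathrm{const}$. Hence:

\begin{proposition}\label{prop:F}
For a critical metric, $F_{ab}$ is proportional to $g_{ab}$.
\end{proposition}

For the rest of this subsection we assume only that $g$ is Einstein and CSI, with $F$ proportional to $g$. The eigenvalues of both halves of the Weyl tensor are then constant. To exclude type I we use the following result.

\begin{thm}[Derdzinski {\cite[Theorem 6.1 and Example 4.2]{Der}}]\label{thm:Der}
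Suppose that the self-dual curvature operator of an oriented neutral Einstein four-manifold is complex-diagonalizable at each point, has constant eigenvalues and is not parallel. Then the metric is locally a left-invariant metric on a Lie group with Lie algebra $\mathbb Ru\oplus V$. Here $u$ is non-null, $V=u^\perp$ is an abelian ideal, and $\mathrm{ad}_u|_V$ is self-adjoint with eigenvalues $c,ce^{\pm2\pi i/3}$, where $c\ne0$.
\end{thm}

Suppose that $\Psi$ is of type I. The corresponding half of the Weyl tensor is $\sum_ix_iJ_i\otimes J_i$, with distinct constants $x_i$ and complex 2-forms $J_i$ obeying the quaternion relations. For cyclic $(i,j,k)$ write $\nabla J_i=\omega_k\otimes J_j-\omega_j\otimes J_k$ and put $\beta_k=(x_i-x_j)\omega_k$. The derivative of this half is then
\[
 \sum_k\beta_k\otimes(J_i\otimes J_j+J_j\otimes J_i).
\]
Its divergence vanishes, which gives $J_1\beta_1=J_2\beta_2=J_3\beta_3$. So $\beta_k=J_k\zeta$ for a single complex 1-form $\zeta$, as in \cite{Der}. It follows that $F^+$ is a non-zero multiple of
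\[
 \sum_kJ_k\zeta\otimes J_k\zeta=g(\zeta,\zeta)\,g-\zeta\otimes\zeta .
\]
If $\zeta$ vanished identically, the $J_i$ would be parallel and $\Psi$ would vanish. Thus $\Psi$ is not parallel, Theorem~\ref{thm:Der} applies, and $F^+$ is not everywhere proportional to $g$.

The reflections in the three complex eigenvectors of $\mathrm{ad}_u|_V$ are isometric automorphisms of the complexified Lie algebra, so they preserve $\nabla C$. A product of two of them preserves the orientation and hence $F^+$. Therefore $F^+$ is diagonal in the basis formed by $u$ and these eigenvectors. A single reflection fixes every diagonal tensor and takes $F^+$ to $F^-$. So $F=2F^+$, which contradicts our assumption.

Both Weyl spinors are thus algebraically special. We work on the dense open set where their types are locally constant, and take $o$ to be a repeated principal spinor of $\Psi$ if $\Psi\ne0$. It is real, except possibly in type D, where we allow a complex dyad.

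In types II and D, $\Psi_2$ is a non-zero constant. As in \cite{HPP17}, equations \eqref{B1} and \eqref{B2} with $j=2$ give $\rho=\tau=0$, so $o$ is recurrent. In type D this applies to both principal spinors, and $\Psi$ is parallel. In all types, \eqref{eq:dPsi} now gives $(\nabla\Psi)_0=(\nabla\Psi)_1=0$ and $(\nabla\Psi)_2=2\Psi_3\eta$. Hence
\[
 F_{ab}=24\left(\Psi_3^2\,\eta_a\eta_b+\tP_3^2\,\tilde\eta_a\tilde\eta_b\right).
\]
Only halves of type III contribute, and for them $\eta$ and $\tilde\eta$ are real and null by \eqref{eq:theta}. So $F$ is trace-free and therefore zero. As it is a sum of real squares, both summands vanish. We obtain:

\begin{proposition}\label{prop:types}
Let $g$ be Einstein and CSI, with $F$ proportional to $g$. Near each point of a dense open set, both Weyl spinors have constant type other than I, and in types II, D and III every repeated principal spinor is recurrent. Moreover, each Weyl spinor is parallel, or has a real recurrent principal spinor, or is of type N with nowhere vanishing expansion.
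\end{proposition}

\subsection{Weyl spinors of type N}

In Lorentzian signature, Bi\v c\'ak and Pravda \cite{BP} found an invariant that is non-zero for type N Einstein metrics outside the Kundt class. It relies on both halves being of type N. Here the type of $\tP$ is independent of that of $\Psi$, so we need other invariants.

Keep the assumptions of Proposition~\ref{prop:types}, and let $\Psi$ be of type N with $\theta\neq0$. Write $\Psi^{(k)}$ for the part of $\nabla^k\Psi$ that is symmetric in all $k+4$ unprimed and all $k$ primed indices. By Lemma~\ref{lem:N}(a), $\Psi^{(4)}$ has $p\le0$, and its components with $p=0$ are given by $24\Psi_4\theta_{A'}\theta_{B'}\theta_{C'}\theta_{D'}$. Contracting two copies of $\Psi^{(4)}$ over all unprimed indices thus gives a non-zero multiple of $\Psi_4^2\,\theta^{\otimes8}$. We contract this with $\tP\otimes\tP$ and with $\tilde H\otimes\tilde H$. By Proposition~\ref{prop:CSI},
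\begin{equation}
 \Psi_4\,\tP(\theta)\quad\text{and}\quad\Psi_4\,\tilde H(\theta)\quad\text{are constant},
 \label{eq:const}
\end{equation}
where $\tP$ and its Hessian $\tilde H$ are regarded as binary quartics.

Suppose first that $\tP\ne0$. We claim that $\theta$ is a repeated principal spinor of $\tP$. Assume that this fails at a point $x$. There are two cases.

\begin{itemize}
\item \emph{$\tP$ is of type N.} Let $\ot$ be its principal spinor. Near $x$ we have $\rho\ne0$, and $\Psi_4\tP_4\rho^4$ is a non-zero constant. By \eqref{R1} and \eqref{B1},
\[
 \D\rho=\rho^2,\qquad\D\tilde\rho=\tilde\rho^2,\qquad\D\Psi_4=\rho\Psi_4,\qquad\D\tP_4=\tilde\rho\tP_4 .
\]
Hence $5\rho+\tilde\rho=0$. A further derivative gives $30\rho^2=0$, a contradiction.

\item \emph{$\tP$ is of type II, III or D.} In types II and III let $\ot$ be the recurrent principal spinor, so that $\rho(x)\ne0$. In type D choose any real $\ot$ at $x$ with $\rho(x)\ne0$. Let $\gamma$ be the geodesic with initial tangent $o\ot$.

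As $\kappa=\sigma=0$, the null planes $o\otimes\tilde S$ are tangent to totally geodesic surfaces, along which the direction of $o$ is parallel. So we may take both dyads parallel along $\gamma$. On $\gamma$, equations \eqref{R1}, \eqref{R3} and \eqref{B1} read $\D\rho=\rho^2$, $\D\tau=\rho\tau$ and $\D\Psi_4=\rho\Psi_4$. For a suitable affine parameter $r$ we get $\theta=\theta_0/r$ and $\Psi_4=c/r$, with $\theta_0$ parallel and $c\neq0$.

Also $\nabla_{\dot\gamma}^2\tP=0$, by Lemma~\ref{lem:W} or because $\tP$ is parallel. So $\tP(\theta_0)$ and $\tilde H(\theta_0)$ are polynomials in $r$ of degree at most two. By \eqref{eq:const} they are constant multiples of $r^5$, so both vanish. A common root of a binary quartic and its Hessian is a repeated root, which is again a contradiction.
\end{itemize}

Now, whether or not $\tP$ vanishes, choose $\ot$ proportional to $\theta$. Then $\rho=0$ and $\tau\ne0$, and \eqref{R1} and \eqref{R4} give $\tilde\kappa=\tilde\rho=0$. If $\tP\ne0$, the claim also gives $\tilde\sigma=0$.

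If $\tP=0$, we use Lemma~\ref{lem:N}(b). Contract two copies of $\Psi^{(8)}$ over all unprimed indices, and regard the result as an endomorphism $Q$ of $\Sym^8\tilde S$. Since $\Psi^{(8)}$ has $2p+q\le0$, $Q$ has $q\le0$. It is therefore triangular in the dyad basis, and its diagonal involves only the components $\psi(8,j)$ of that lemma. Five diagonal entries are non-zero real multiples of $\psi(8,j)\psi(8,4-j)$, $0\le j\le4$, and the other four vanish. By \eqref{eq:psi},
\[
 \operatorname{tr}Q^2=c'\,(\Psi_4\tau^6\tilde\sigma^2)^4,\qquad c'>0 .
\]
So $\Psi_4\tau^6\tilde\sigma^2$, which has weight $(0,0)$, is constant. On the other hand, \eqref{B2}, \eqref{R5} and the tilde version of \eqref{R4} give $\delta\Psi_4=\tau\Psi_4$, $\delta\tau=\tau^2$ and $\delta\tilde\sigma=0$. Thus $7\Psi_4\tau^7\tilde\sigma^2=0$, and $\tilde\sigma=0$ in this case too.

\begin{proposition}\label{prop:N}
In the situation of Proposition~\ref{prop:types}, if $\Psi$ is of type N with $\theta\ne0$, then $o^A\theta^{A'}$ is a Kundt vector.
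\end{proposition}

\subsection{Metrics with a recurrent null vector}

One more obstruction couples the two halves. Define
\begin{equation}
 M_{eAB}=\Psi_{(A}{}^{CDE}\nabla_{|e|}\Psi_{B)CDE},\qquad G_{ab}=M_{eAB}\,\tilde M^e{}_{A'B'} .
 \label{eq:G}
\end{equation}
For every metric, $G$ is symmetric, trace-free and independent of the orientation.

Let $g$ be Einstein with $\Lambda\ne0$, and let $o$ and $\ot$ both be recurrent. By \eqref{eq:rec} we can choose $\iota,\tilde\iota$ so that $\Psi_3=\tP_3=0$. Equations \eqref{B1} and \eqref{B2} with $j=3$ give $\pi=\mu=\tilde\pi=\tilde\mu=0$. Then \eqref{R7}, \eqref{R8} and \eqref{B1} give
\begin{equation}
 \D\lambda=\delta\lambda=0,\qquad\D\tilde\lambda=\td\tilde\lambda=0,\qquad
 \nabla_\ell\Psi_{ABCD}=6\Lambda\lambda\,o_Ao_Bo_Co_D .
 \label{eq:lam}
\end{equation}
By \eqref{eq:dPsi}, $M_{eAB}$ is a non-zero numerical multiple of $\Lambda^2\chi_eo_Ao_B$. Since $\chi_e\tilde\chi^e=-\lambda\tilde\lambda$, the tensor $G$ is a non-zero constant multiple of
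\[
 T_{ab}=\lambda\tilde\lambda\,\ell_a\ell_b .
\]

Now let $g$ be critical and take $L=R^{ab}G_{ab}$. For all metrics this equals $(R^{ab}-6\Lambda g^{ab})G_{ab}$, with $\Lambda$ held fixed, and the first factor vanishes at $g$. So only that factor has to be varied. Since $\nabla^aT_{ab}=0$ by \eqref{eq:lam}, $E_{ab}(L)$ is a non-zero multiple of
\begin{equation}
 \tfrac12\Box T_{ab}-\nabla^c\nabla_{(a}T_{b)c}-6\Lambda T_{ab}.
 \label{eq:lin}
\end{equation}
As $\ell$ is recurrent, $[\nabla_c,\nabla_a]\ell_b$ is proportional to $\ell_b$, and $[\nabla^c,\nabla_a]\ell_c=-6\Lambda\ell_a$. This gives $\nabla^c\nabla_aT_{bc}=-12\Lambda T_{ab}$. Moreover $\Theta_a\ell_b=0$, and all four frame vectors have vanishing $\Theta$-divergence. By \eqref{eq:comm},
\[
 \Box T_{ab}=\ell_a\ell_b\,(\D\D'+\D'\D-\delta\td-\td\delta)(\lambda\tilde\lambda)
 =\ell_a\ell_b\,(-12\Lambda-2\delta\td)(\lambda\tilde\lambda).
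\]
So \eqref{eq:lin} equals $-\ell_a\ell_b\,\delta\td(\lambda\tilde\lambda)$, and criticality forces $\delta\td(\lambda\tilde\lambda)=0$.

Suppose that $\lambda\tilde\lambda\ne0$ on an open set, and put $X=\td\lambda/\lambda$ and $Y=\delta\tilde\lambda/\tilde\lambda$. Equations \eqref{eq:lam} and \eqref{eq:comm} give $\delta X=\td Y=12\Lambda$, and the condition just found becomes $XY=-12\Lambda$. Applying $\td$ to it gives $\td X=X^2$, so that $[\delta,\td]X=24\Lambda X$. But $X$ has weight $(-1,1)$, so \eqref{eq:comm} gives $[\delta,\td]X=6\Lambda X$. Hence $X=0$, contradicting $XY=-12\Lambda$. We have shown:

\begin{proposition}\label{prop:G}
Let $g$ be Einstein with $\Lambda\ne0$ and with $o,\ot$ recurrent. Then $G$ vanishes at a point exactly when $\nabla_\ell\Psi$ or $\nabla_\ell\tP$ vanishes there. If $g$ is critical, then $G=0$.
\end{proposition}

\section{Universal metrics}\label{sec:univ}

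\subsection{The classification}

The conditions found so far lead to three classes.

\begin{definition}
An Einstein metric on an open set is of
\begin{itemize}
\item \emph{class S} if it is locally symmetric;
\item \emph{class W} if it has a real recurrent spinor and the Weyl spinor of the opposite chirality is parallel;
\item \emph{class K} if it has a Kundt vector $\ell=o\ot$ such that
\begin{itemize}
\item[\rm(K1)] $o$ is recurrent, or $\Psi_{ABCD}=\Psi_4o_Ao_Bo_Co_D$;
\item[\rm(K2)] $\ot$ is recurrent, or $\tP_{A'B'C'D'}=\tP_4\ot_{A'}\ot_{B'}\ot_{C'}\ot_{D'}$;
\item[\rm(K3)] $\Lambda=0$, or $\nabla_\ell\Psi=0$, or $\nabla_\ell\tP=0$.
\end{itemize}
\end{itemize}
Each alternative is meant to hold on the whole open set, and $\Psi_4$, $\tP_4$ may vanish.
\end{definition}

The metrics of \cite{HM} are those of class W for which the parallel Weyl spinor is zero. Note that the second alternative in (K1) implies $\nabla_\ell\Psi=0$, by \eqref{B1}.

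\begin{proposition}\label{prop:suff}
On a metric of class S, W or K, every scalar invariant is locally constant, and every complete contraction containing a derivative of the curvature vanishes. Every trace-free symmetric rank-2 tensor formed polynomially from the curvature and its derivatives vanishes. The volume form is allowed in these statements.
\end{proposition}

\begin{proof}
The invariants without derivatives are constant, because each Weyl spinor is parallel, or is of type N or O at each point, or obeys \eqref{eq:rec}.

By Lemma~\ref{lem:rules}(c), a trace-free symmetric rank-2 tensor is a sum of terms, each obtained by applying an equivariant linear map to a product of factors $\Psi^{(k)}$ and $\tP^{(l)}$. By Lemma~\ref{lem:alg} we may assume that some factor is differentiated. This settles class S. In the other classes, a non-zero term requires a non-zero product of components, one from each factor, of total weight
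\begin{equation}
 p\ge-2,\qquad q\ge-2,\qquad\text{and hence}\quad w\ge-4 .
 \label{eq:need}
\end{equation}

In class W let $o$ be recurrent and $\tP$ parallel. All factors have $p\le0$, and $\nabla^k\Psi$ has $p\le-3$ for $k\ge1$, by Lemma~\ref{lem:p}(a). This excludes \eqref{eq:need}, as well as non-zero complete contractions containing a derivative.

In class K put $d=4$ if $\nabla_\ell\Psi$ vanishes identically and $d=2$ otherwise, and define $\tilde d$ likewise. All factors have $w\le0$. By Lemma~\ref{lem:K}, $\nabla^k\Psi$ has $w\le-d$ and $\nabla^k\tP$ has $w\le-\tilde d$ for $k\ge1$. This proves the statement on invariants. For rank-2 tensors, each component in a product obeying \eqref{eq:need} has $w\ge-4$. We distinguish two cases.

\begin{itemize}
\item $d+\tilde d\ge6$. Differentiated factors of both chiralities cannot occur together. By symmetry, let them all be derivatives of $\Psi$.

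If $o$ is recurrent, their components in the product have $w\geq-4>-d-\tilde d$, and so $p\le-3$ by Lemma~\ref{lem:p}(b). The other factors have $p\le0$, which contradicts \eqref{eq:need}.

Otherwise, by (K1), $\Psi$ itself has $w\le-4$. Then exactly one factor $\Psi^{(k)}$ carries unprimed indices. The term vanishes because there is no non-zero equivariant map $\Sym^{k+4}S\to\Sym^2S$.

\item $d=\tilde d=2$. By (K1)--(K3), both $o$ and $\ot$ are recurrent and $\Lambda=0$. By \eqref{eq:rec}, $\Psi$ has $p\le-2$ and $\tP$ has $q\le-2$. Every factor therefore has $w\le-2$, so there are at most two factors. A single factor gives zero as above.

By the Clebsch--Gordan rule, a product $\Psi^{(k)}\otimes\tP^{(l)}$ contributes only if $|k+4-l|\le2$ and $|l+4-k|\le2$, which is impossible.

In a product $\Psi^{(k)}\otimes\Psi^{(l)}$ both components must have $w=-2$. By Lemma~\ref{lem:p}(b), or by \eqref{eq:rec} for an undifferentiated factor, each has $p\le-2$. This contradicts \eqref{eq:need}. Two tilded factors are treated in the same way.\qedhere
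\end{itemize}
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
For a smooth neutral metric $g$ on a connected four-manifold, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $g$ is critical.
\item[\rm(ii)] $g$ is universal.
\item[\rm(iii)] Every symmetric rank-2 tensor, conserved or not, formed polynomially from $g$, a local volume form, the Riemann tensor and its covariant derivatives is a locally constant multiple of $g$.
\item[\rm(iv)] $g$ is Einstein and CSI, and the tensors $F$ and $G$ of \eqref{eq:F} and \eqref{eq:G} vanish.
\item[\rm(v)] $g$ is Einstein, and each point of a dense open set has a neighbourhood on which $g$ is of class S, W or K.
\end{itemize}
\end{thm}

\begin{proof}
Assume (v). By Proposition~\ref{prop:suff}, all trace-free symmetric rank-2 tensors, the gradients of all invariants and the trace of $F$ vanish on a dense set, and hence everywhere. This gives (iii) and (iv). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate.

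Assume (i) or (iv). By Propositions~\ref{prop:CSI} and \ref{prop:F}, Proposition~\ref{prop:types} applies in both cases. We work in one of the neighbourhoods it provides.

Suppose that one Weyl spinor, say $\Psi$, is of type N with $\theta\ne0$. Choose $\ot$ proportional to $\theta$. By Proposition~\ref{prop:N}, $\ell=o\ot$ is Kundt, and (K1) and (K3) hold. Since $\tP_0=\tP_1=0$, either $\tP$ is a multiple of $\ot^{\otimes4}$, or $\ot$ is a repeated principal spinor in type II, D or III and so is recurrent. Thus (K2) holds and $g$ is of class K.

Otherwise each Weyl spinor is parallel or has a real recurrent principal spinor. If both are parallel, $g$ is of class S. If exactly one is parallel, $g$ is of class W. In the remaining case $o$ and $\ot$ are recurrent, so $\ell$ is Kundt and (K1) and (K2) hold. If $\Lambda\ne0$, Proposition~\ref{prop:G} shows that at every point $\nabla_\ell\Psi$ or $\nabla_\ell\tP$ vanishes. So (K3) holds near each point of a dense open subset.
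\end{proof}

\subsection{Universal Walker metrics}

Following \cite{HM}, let $\ot$ be the recurrent spinor of a Walker metric, so that $\Psi$ is the half called self-dual there.

\begin{corollary}\label{cor:Walker}
An Einstein Walker metric is universal if and only if one of the following holds near each point of a dense open set:
\begin{itemize}
\item[\rm(a)] $\Psi$ is parallel;
\item[\rm(b)] $\Psi$ is of type N, and its principal spinor is a factor of a Kundt vector;
\item[\rm(c)] there is a real recurrent spinor $o$, and {\rm(K3)} holds for $\ell=o\ot$.
\end{itemize}
\end{corollary}

\begin{proof}
Necessity follows from Propositions~\ref{prop:CSI}--\ref{prop:G}. Case (a) is of class W and case (c) is of class K. In case (b) we may assume that $\tP$ has constant type. If $\tP\ne0$, the primed factor of the Kundt vector is a repeated principal spinor. It is then $\ot$ or, in type D, the second principal spinor, which is also recurrent because $\tP_2$ is constant. So (b) is of class K as well.
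\end{proof}

We illustrate the corollary in Walker's coordinates \cite{Walker},
\begin{equation}
 \dd s^2=2\,\dd u\,\dd v+2\,\dd U\,\dd V+a\,\dd u^2+2c\,\dd u\,\dd U+b\,\dd U^2 .
 \label{eq:Walker}
\end{equation}
The connection and curvature are computed in \cite[section 2 and appendix B]{HM}, where $a=2A$, $b=2B$ and $c=C$. The Einstein equations are
\begin{gather*}
 a_{vv}=b_{VV},\qquad b_{vV}=-c_{vv},\qquad a_{vV}=-c_{VV},\\
 (ba_V+ca_v-ac_v-cc_V-2a_U+2c_u)_V=0,\\
 (ab_v+cb_V-bc_V-cc_v-2b_u+2c_U)_v=0,\\
 a_Vb_v-(cc_v)_V+ca_{vv}-ac_{vv}-bc_{VV}-a_{vU}-b_{uV}+c_{uv}+c_{UV}=0,
\end{gather*}
and $\Lambda$ is a non-zero multiple of $a_{vv}+b_{VV}+2c_{vV}$. The vector $\ell=\partial_v$ is Kundt if $b_v=0$, and recurrent if $b_v=c_v=0$. The frame of \cite{HM} is parallel along $\partial_v$ and $\partial_V$. In that frame, and with the signs used there,
\begin{gather*}
 \Psi_0=\tfrac12b_{vv},\qquad\Psi_1=\tfrac14(b_{vV}-c_{vv}),\qquad\Psi_2=\tfrac1{12}(a_{vv}+b_{VV}-4c_{vV}),\\
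 \Psi_3=\tfrac14(a_{vV}-c_{VV}),\qquad\Psi_4=\tfrac12a_{VV}.
\end{gather*}
Many algebraically special Einstein Walker metrics are known \cite{Chu}, and our concern is only with their universality. In the three examples below $k\ne0$ is a constant and $\Lambda\ne0$, so that $\tP\ne0$. The Einstein equations are checked by substitution.

\medskip\noindent\emph{Universal metrics that are neither Kundt nor half conformally flat.} For arbitrary functions $f(u,U)$ and $h(u,U)$, take
\[
 a=-b=k(v^2-V^2)+f,\qquad c=2kvV+h .
\]
With $z=u+iU$, $y=v-iV$ and $\phi=f-ih$, the metric is $\mathrm{Re}\,[2\,\dd z\,\dd y+(ky^2+\phi)\,\dd z^2]$. Up to a constant factor, this has the form \eqref{eq:Walker} in the coordinates $(z,y,\bar z,\bar y)$. It follows that $\partial_y$ and $\partial_{\bar y}$ are recurrent. Hence $\Psi$ is parallel, of type D, with non-real principal spinors. The metric is universal by Corollary~\ref{cor:Walker}(a), and it has no real Kundt vector. In the complex frame, $\tP_4$ is a non-zero multiple of $\mathrm{Re}\,(k\bar y\phi_{\bar z}+\phi_{\bar z\bar z})$. So the metric is not locally symmetric unless $\phi$ is holomorphic.

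\medskip\noindent\emph{Universal metrics with $\Psi$ of type N.} For an arbitrary function $f(u,x)$, take
\[
 a=kv^2+Vf\!\left(u,\frac1V-\frac{kU}2\right),\qquad b=kV^2,\qquad c=kvV\qquad(V\neq0).
\]
Here $\partial_v$ is Kundt, $\Psi_0=\dots=\Psi_3=0$ and $\Psi_4=f_{xx}/(2V^3)$. The metric is of class K and hence universal. Where $f_{xx}\ne0$ it falls under case (b).

\medskip\noindent\emph{A metric with a recurrent null vector that is not universal.} Take
\[
 a=kv^2+\frac v{V^2}+\frac1{2kV^4},\qquad b=kV^2,\qquad c=\frac1V\qquad(V\neq0).
\]
The vector $\partial_v$ is recurrent. The metric is CSI by Lemma~\ref{lem:K} and \eqref{eq:rec}, and $F=0$ by \eqref{eq:dPsi}. However, $\partial_v\Psi_4=3/V^4$ and $\partial_v\tP_4=3k^2/4$. By Proposition~\ref{prop:G}, $G\ne0$ and the metric is not universal. So the condition on $G$ cannot be dropped from Theorem~\ref{thm:main}(iv).

\section{Conclusion}

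A four-dimensional neutral metric is universal exactly when it is Einstein and, on a dense open set, locally of class S, W or K. In particular, neither half of its Weyl tensor is of type I, and type III occurs only in the Ricci-flat case.

Each half has the eigenvalues corresponding to $\Psi_2=0$ or $\Psi_2=-2\Lambda$, and the invariants containing derivatives vanish. The scalar invariants are therefore those of a space of constant curvature, a complex space form, or a product of two surfaces of equal constant curvature. At the level of invariants, this confirms in the present setting the role of Wick-rotated Riemannian seed metrics suggested in \cite{HM}. Our arguments use two-component spinors throughout and do not address higher dimensions.

\appendix
\numberwithin{equation}{section}

\section{Ricci and Bianchi identities}\label{app:NP}

For an Einstein metric, the following equations and their tilde versions hold \cite{GHP,PR}:
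\begin{align}
 \D\rho-\td\kappa&=\rho^2+\sigma\tilde\sigma-\tilde\kappa\tau+\kappa\pi,\label{R1}\\
 \D\sigma-\delta\kappa&=(\rho+\tilde\rho)\sigma-(\tau-\tilde\pi)\kappa+\Psi_0,\label{R2}\\
 \D\tau-\D'\kappa&=(\tau+\tilde\pi)\rho+(\tilde\tau+\pi)\sigma+\Psi_1,\label{R3}\\
 \delta\rho-\td\sigma&=(\rho-\tilde\rho)\tau+(\mu-\tilde\mu)\kappa-\Psi_1,\label{R4}\\
 \delta\tau-\D'\sigma&=\tau^2+\mu\sigma+\tilde\lambda\rho-\kappa\tilde\nu,\label{R5}\\
 \D'\rho-\td\tau&=-\rho\tilde\mu-\sigma\lambda-\tau\tilde\tau+\nu\kappa-\Psi_2-2\Lambda,\label{R6}\\
 \D\lambda-\td\pi&=\rho\lambda+\tilde\sigma\mu+\pi^2-\nu\tilde\kappa,\label{R7}\\
 \delta\lambda-\td\mu&=(\rho-\tilde\rho)\nu+(\mu-\tilde\mu)\pi-\Psi_3 .\label{R8}
\end{align}
For $1\le j\le4$, the Bianchi identities are
\begin{align}
 \D\Psi_j-\td\Psi_{j-1}&=-(j-1)\lambda\Psi_{j-2}+j\pi\Psi_{j-1}+(5-j)\rho\Psi_j-(4-j)\kappa\Psi_{j+1},\label{B1}\\
 \delta\Psi_j-\D'\Psi_{j-1}&=-(j-1)\nu\Psi_{j-2}+j\mu\Psi_{j-1}+(5-j)\tau\Psi_j-(4-j)\sigma\Psi_{j+1}.\label{B2}
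\end{align}
If $o,\ot$ are recurrent and $\pi=\mu=\tilde\pi=\tilde\mu=0$, then on scalars of weight $(p,q)$ two of the commutators reduce, by \eqref{eq:rec}, to
\begin{equation}
 [\D,\D']=3\Lambda(p+q),\qquad[\delta,\td]=-3\Lambda(p-q).
 \label{eq:comm}
\end{equation}

\section{Covariant derivatives of the Weyl spinors}\label{app:der}

All metrics in this appendix are Einstein. Bounds on the weights of $\nabla^k\Psi$ are usually obtained with balanced scalars \cite{BP,PPCM,HPP17,HM}, and Lemma~\ref{lem:K} is a neutral analogue of the Lorentzian bounds in these papers. We reorder derivatives instead, which also gives the finer Lemmas~\ref{lem:N} and \ref{lem:p}. The symbol $\cR$ stands for any of $\Lambda$, $\Psi$, $\tP$. The outermost derivative is the one applied last.

\begin{lemma}\label{lem:rules}
\begin{itemize}
\item[\rm(a)] Consider a component of $\nabla T$ whose outermost derivative is along the frame vector $e$. It is a linear combination of the $\Theta$-derivative along $e$ of a component of $T$, and of components of $T$ multiplied by spin coefficients from row $e$ of table~\ref{tab:w}. All these terms have the same weight.
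\item[\rm(b)] Reordering the derivatives in a component of $\nabla^k\Psi$ changes it by a linear combination of products, of the same total weight, of a component of $\nabla^i\cR$ and a component of $\nabla^j\Psi$, with $i+j=k-2$. For $k=2$, $\tP$ does not occur. For $k\ge3$ one may take $j\ge1$.
\item[\rm(c)] Each $\nabla^k\Psi$ is an equivariant polynomial in $\Lambda$ and the spinors $\Psi^{(j)}$, $\tP^{(j)}$ with $j\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:dyad}. Part (b) is the Ricci identity combined with the Leibniz rule. A commutator acting directly on $\Psi$ produces only $\Lambda\Psi$ and $\Psi\otimes\Psi$. For $k\ge3$ these are differentiated further, so at least one factor $\Psi$ carries a derivative.

The reorderings and the symmetry of $\nabla\Psi$ generate all permutations of the unprimed indices and all permutations of the primed indices. So $\nabla^k\Psi-\Psi^{(k)}$ consists of products as in (b), and (c) follows by induction.
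\end{proof}

\begin{lemma}\label{lem:N}
Let $\Psi$ be of type N with principal spinor $o$.
\begin{itemize}
\item[\rm(a)] $\nabla^k\Psi$ has $p\le k-4$. Its components with $p=k-4$ agree with those of $\Psi^{(k)}$ and are given by $k!\,\Psi_4\theta_{A_1'}\cdots\theta_{A_k'}$.
\item[\rm(b)] Suppose also that $\tP=0$ and $\rho=\tilde\rho=\tilde\kappa=0$. Then $\nabla^k\Psi$ has $2p+q\le k-8$. Equality holds for the components $\psi(k,j)$ formed with $4+j$ copies of $\iota$ and $2j$ copies of $\ot$, where $0\le2j\le k$. They agree with those of $\Psi^{(k)}$, and, with $(-1)!!=1$,
\begin{equation}
 \psi(k,j)=(2j-1)!!\,(k-j)!\;\tilde\sigma^j\tau^{k-j}\Psi_4 .
 \label{eq:psi}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\kappa=\sigma=0$, every non-zero entry of table~\ref{tab:w} has $p\le1$. The bound follows from Lemma~\ref{lem:rules}(a). As $\nabla^i\cR$ has $p\le i$, the reordering terms have $p\le k-6$. Hence the components with $p=k-4$ are totally symmetric.

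These components contain $k$ copies of $o$ and four of $\iota$. Place one $\iota$ in the outermost derivative. In rows $\tilde m$ and $n$, only $\rho$ and $\tau$, the components of $\theta$, have $p=1$. They arise from differentiating one of the $k$ copies of $o$. So the component equals $k\theta_{A'}$ times the corresponding component of $\nabla^{k-1}\Psi$.

(b) Put $s=2p+q$. Outside row $\ell$, every non-zero entry of the table has $s\le1$. We use induction on $k$. A component with all derivatives along $\ell$ vanishes, because $\ell$ is geodesic and $\nabla_\ell\Psi=0$. In any other component, move a derivative not along $\ell$ to the outermost place. The reordering terms have $s\le k-10$, and Lemma~\ref{lem:rules}(a) gives the bound.

The same estimate shows that the components with $s=k-8$ are totally symmetric. For $j\ge1$, take the outermost derivative along $\tilde m$. The only non-zero entry with $s\geq1$ in that row is $\tilde\sigma$, which arises from differentiating one of the remaining $2j-1$ copies of $\ot$. So
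\[
 \psi(k,j)=(2j-1)\,\tilde\sigma\,\psi(k-1,j-1).
\]
Together with $\psi(k,0)=k!\,\tau^k\Psi_4$ from (a), this gives \eqref{eq:psi}.
\end{proof}

If $o$ is recurrent, then a bound $p\le c$ defines a parallel subbundle. So if $T$ has $p\le c$, the components of $\nabla^kT$ vanish whenever the indices belonging to $T$ have total $p>c$. We use this in Lemmas~\ref{lem:W} and \ref{lem:p}.

\begin{lemma}\label{lem:W}
If $o$ is recurrent, then $\nabla\Psi$ has $p\le-3$ and $\nabla^2\Psi$ has $p\le-4$. In particular, $o^Ao^B\nabla_{AA'}\nabla_{BB'}\Psi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dPsi} and \eqref{eq:rec}, $(\nabla\Psi)_j=0$ for $j\le2$. By the symmetry of $\nabla\Psi$, every component with two copies of $o$ vanishes. So $\nabla\Psi$ has $p\le-3$, and $\nabla^2\Psi$ has $p\le-2$.

Let the indices $0$ and $1$ stand for $o$ and $\iota$. A non-zero component of $\nabla^2\Psi$ with $p=-2$ can be written as $\nabla_{0A'}\nabla_{1B'}\Psi_{0111}$. With the derivatives reversed it vanishes. So by Lemma~\ref{lem:rules}(b) and \eqref{eq:rec} it is a multiple of $\Lambda\Psi_3$. If $\Lambda\ne0$, we may choose $\iota$ with $\Psi_3=0$, since the asserted bound does not depend on $\iota$. As $p$ is even here, $\nabla^2\Psi$ has $p\le-4$.
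\end{proof}

\begin{lemma}\label{lem:K}
Let $\ell=o\ot$ be a Kundt vector satisfying {\rm(K1)} and {\rm(K2)}. Put $d=4$ if $\nabla_\ell\Psi$ vanishes identically and $d=2$ otherwise, and define $\tilde d$ likewise. Then, for all $k\ge1$, $\nabla^k\Psi$ has $w\le-d$ and $\nabla^k\tP$ has $w\le-\tilde d$.
\end{lemma}

\begin{proof}
Outside row $\ell$, every non-zero entry of table~\ref{tab:w} has $w\le0$. We prove both bounds together by induction on $k$, writing out the argument for $\Psi$.

Let $k=1$. If $\Psi=\Psi_4o^{\otimes4}$, then $\nabla_\ell\Psi=0$, and Lemma~\ref{lem:rules}(a) gives $w\le-4$. If $o$ is recurrent, Lemma~\ref{lem:W} gives $w\le-2$. The only possible component with $w=-2$ is $(\nabla_\ell\Psi)_4$, and it vanishes if $d=4$.

Let $k\ge2$. Components with all derivatives along $\ell$ vanish, since $\ell$ is geodesic and $\ell^a\ell^b\nabla_a\nabla_b\Psi=0$ in both cases of (K1). In any other component, move a derivative not along $\ell$ to the outermost place. The result obeys the bound by Lemma~\ref{lem:rules}(a) and the induction hypothesis.

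It remains to bound the reordering terms. For $k\ge3$ they have $w\le-d$, since $j\ge1$ and $\nabla^i\cR$ has $w\le0$. For $k=2$ they have $q=0$. They also have $p\le-4$, directly if $\Psi=\Psi_4o^{\otimes4}$ and by Lemma~\ref{lem:W} if $o$ is recurrent.
\end{proof}

\begin{lemma}\label{lem:p}
Let $o$ be recurrent and $k\ge1$.
\begin{itemize}
\item[\rm(a)] If $\tP$ is parallel, then $\nabla^k\Psi$ has $p\le-3$.
\item[\rm(b)] Under the assumptions of Lemma~\ref{lem:K}, every component of $\nabla^k\Psi$ with $p\ge-2$ and $w>-d-\tilde d$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
Call a component \emph{high} if it has $p\ge-2$ and, in case (b), also $w>-d-\tilde d$. We show by induction that high components vanish. For $k\le2$ this is Lemma~\ref{lem:W}.

Let $k\ge3$ and take a high component. If all its derivatives are along $\ell$ or $m$, it vanishes by Lemma~\ref{lem:W} and the remark preceding it. Otherwise move a derivative along $\tilde m$ or $n$ to the outermost place. The non-zero entries in these two rows have $p<0$, and in case (b) also $w\le0$. By Lemma~\ref{lem:rules}(a), the result involves only high components of $\nabla^{k-1}\Psi$, so it vanishes.

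Suppose that a reordering term is non-zero. It is a product of components of $\nabla^i\cR$ and $\nabla^j\Psi$ with $j\ge1$. In case (b) both components have $w\le0$, so each has $w>-d-\tilde d$. In either case the induction hypothesis gives $p\le-3$ for the second, and hence $p\ge1$ for the first. By \eqref{eq:rec} and the induction hypothesis, the first must then be a component of $\nabla^i\tP$ with $i\ge1$. This is impossible in case (a). In case (b) the product would have $w\le-d-\tilde d$ by Lemma~\ref{lem:K}, a contradiction.
\end{proof}

\end{document}
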